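\documentclass[12pt]{amsart}

\usepackage{float}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uB}{\mathbf{B}}
\newcommand{\uD}{\mathbf{D}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[Multiplicative complexity of algebras]%
{Multiplicative complexity of algebras\\ with large simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

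\begin{abstract}
We show that, over any field, multiplication in a finite dimensional algebra
$A$ requires $(3-o(1))\dim A$ non-scalar multiplications when its simple
modules over the algebraic closure all have large dimension. No condition is
imposed on the radical. The constant $3$ is best possible over each infinite
field, and replaces the constant $2$ of Alder and Strassen. We obtain the same
lower bound for the algebra of upper triangular matrices, for which the known
constant was $17/8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1981, Alder and Strassen \cite{AS1981} proved a lower bound for the cost of
multiplication which applies to every finite dimensional algebra. To state it,
let $K$ be a field and let $\beta\colon U\times V\to W$ be a bilinear map
between finite dimensional vector spaces over $K$. Its \emph{multiplicative
complexity} $C(\beta)$ is the least $r$ for which there is a polynomial
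identity
\begin{equation}
\label{intro:eq:comp}
 \beta(u,v)=\sum_{j=1}^r f_j(u,v)\,g_j(u,v)\,w_j
\end{equation}
with vectors $w_j\in W$ and linear forms $f_j,g_j$ on $U\oplus V$. When $K$ is
infinite, this is the least number of non-scalar multiplications and divisions
in any program computing $\beta$, by a theorem of Strassen \cite{St1973}.
Asking that $f_j$ depend only on $u$ and $g_j$ only on $v$ defines the
\emph{rank} of $\beta$, which lies between $C(\beta)$ and $2C(\beta)$
\cite[Chapter 14]{BCS1997}. By an \emph{algebra} we mean a non-zero
associative $K$-algebra $A$ of finite dimension with a unit, and we write
$C(A)$ for the complexity of its multiplication. The theorem of Alder and
Strassen reads
\begin{equation}
\label{intro:eq:AS}
 C(A)\ge 2\dim A-t,
\end{equation}
where $t$ is the number of maximal two-sided ideals of $A$.

When $K$ is infinite, equality holds for the algebras $K[x]/(P)$. One expects
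a larger constant for algebras that are far from commutative. For each
$d\ge1$, let $c_K(d)$ denote the infimum of $C(A)/\dim A$ over all algebras
$A$ such that every simple module of $A\otimes\Kbar$ has dimension at least
$d$ over the algebraic closure $\Kbar$. By \eqref{intro:eq:AS}, we have
$c_K(d)\ge 2-1/d^2$. The problem is then to decide if the limit of $c_K(d)$
exceeds $2$, and to find its value.

Much more is known in the semisimple case. For the algebra $M_n$ of $n\times n$
matrices, Bl\"aser \cite{Bl1999} showed that the rank is at least $5n^2/2-3n$.
Shpilka \cite{Sh2003} obtained $C(M_n)\ge(3-o(1))n^2$ over the field with two
elements, and Landsberg \cite{La2014} obtained the same estimate for the rank
over the complex numbers. In \cite{Bl2005}, Bl\"aser proved that
\[
 C(A)\ge \frac52\dim A-3(n_1+\cdots+n_t)
\]
when $A$ is a product of non-commutative simple algebras $M_{n_i}(D_i)$, each
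$D_i$ being a division algebra. He also showed by an example that his method
does not directly extend to algebras with a non-zero radical, and he treated
particular families of such algebras by other means. His main application is
the estimate $C(T_n)\ge(17/8-o(1))\dim T_n$ for the algebra $T_n$ of upper
triangular $n\times n$ matrices. To our knowledge, it has remained open whether
$c_K(d)>2$ for some $d$. Our main result answers this and determines the limit
for each infinite field.

\begin{theorem}
\label{intro:thm:main}
For each $\epsilon>0$, there is an integer $d_0$ such that
$c_K(d)\ge 3-\epsilon$ for any field $K$ and any $d\ge d_0$. If $K$ is
infinite, then $c_K(d)\le 3$ for each $d\ge1$, and so
\[
 \lim_{d\to\infty}c_K(d)=3.
\]
\end{theorem}

The simple modules of $T_n$ have dimension $1$. Nevertheless, the same constant
applies.

\begin{theorem}
\label{intro:thm:triang}
Over any field, we have
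\[
 C(T_n)\ge(3-o(1))\dim T_n=\Big(\frac32-o(1)\Big)n^2
 \quad\text{as $n\to\infty$.}
\]
\end{theorem}

Table \ref{intro:table} summarizes the asymptotic lower bounds. We do not claim
that $3$ is optimal for $T_n$, nor that it is the limit of $c_K(d)$ when $K$ is
finite.

\begin{table}[H]
 \centering
 \renewcommand{\arraystretch}{1.2}
 \begin{tabular}{|l||c|c|c|}
  \hline
  algebras & \cite{AS1981} & \cite{Bl2005} & new\\ \hline
  large simple modules, zero radical & $2$ & $5/2$ & $3$\\ \hline
  large simple modules, any radical & $2$ & & $3$\\ \hline
  upper triangular matrices & $2$ & $17/8$ & $3$\\ \hline
 \end{tabular}
 \medskip
 \caption{Lower bounds for $C(A)/\dim A$ valid over all fields}
 \label{intro:table}
\end{table}

Both lower bounds come from a statement about arbitrary bilinear maps. We say
that $\beta$ is \emph{concise} if its values span $W$ and if its left and right
kernels are zero. Replacing the variables of $\beta$ by $n\times n$ matrices
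gives a bilinear map
\[
 \beta_n\colon(U\otimes M_n)\times(V\otimes M_n)\to W\otimes M_n,
 \quad
 \beta_n(u\otimes P,v\otimes Q)=\beta(u,v)\otimes PQ.
\]

\begin{theorem}
\label{intro:thm:bilinear}
For each $\epsilon>0$, there is an integer $n_1$ such that, for any $n\ge n_1$,
any field $K$ and any concise bilinear map $\beta\colon U\times V\to W$ over
$K$, we have
\[
 C(\beta_n)\ge n^2\dim W+(1-\epsilon)n^2(\dim U+\dim V).
\]
\end{theorem}

It is essential here that $n_1$ does not depend on $\beta$. The value given by
the proof is explicit but very large. Over an infinite field, the estimate is
asymptotically attained for any prescribed ratios of the three dimensions, by
Proposition \ref{opt:prop}.

As in \cite{Bl1999,Sh2003,La2014}, we first discard about $n^2\dim W$ terms of
a computation, while keeping a generic tuple of bilinear forms among its
outputs. The remaining terms are then counted with the Koszul flattenings of
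Landsberg and Ottaviani \cite{LO2015}. The difficulty is that, in the presence
of a radical, these forms are made of rectangular blocks of very different
shapes, and a given flattening is efficient on only one shape. For $T_n$, any
single one of them leads to no more than the constant $2$. Our main tool is
that the suitably normalized Koszul ranks of commuting operators vary
monotonically with the exterior degree. This allows us to use a different
flattening on each block and to add up the results.

Section \ref{sec:koszul} introduces the Koszul maps. The monotonicity property
is stated in Section \ref{sec:two}, together with a uniform estimate for
generic ranks, and both are proved in Section \ref{sec:proofs}. In Section
\ref{sec:main}, we derive a lower bound for the size of a commuting dilation of
a tuple of linear maps. The lower bounds of the three theorems follow in
Section \ref{sec:lower}, and the matching algorithms are given in Section
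\ref{sec:opt}.

%
%

\section{Koszul maps}
\label{sec:koszul}

An identity \eqref{intro:eq:comp} remains valid over any extension of $K$. So,
up to the end of Section \ref{sec:lower}, we assume that $K$ is algebraically
closed. All vector spaces have finite dimension.

Given a family $\cM$ of linear maps from $X$ to $Y$ and a subspace $X'$ of $X$,
we write $\cM X'$ for the sum of the images of $X'$ under these maps. For any
two subspaces $X',X''$ of $X$, we have
\begin{equation}
\label{koszul:eq:submod}
 \dim\cM(X'+X'')+\dim\cM(X'\cap X'')\le\dim\cM X'+\dim\cM X''.
\end{equation}
This has the following standard consequence, which underlies the
Harder--Narasimhan filtration.

\begin{lemma}
\label{koszul:lemma:HN}
For each $\theta>0$, there is a largest subspace $X(\theta)$ of $X$ among those
which minimize $h_\theta(X')=\dim\cM X'-\theta\dim X'$. If
$0<\theta'\le\theta$, then $X(\theta')\subseteq X(\theta)$.
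\end{lemma}

\begin{proof}
Suppose that $X'$ minimizes $h_{\theta'}$ and that $X''$ minimizes $h_\theta$,
with $\theta'\le\theta$. By \eqref{koszul:eq:submod}, we have
\[
 h_\theta(X'+X'')-h_\theta(X'')
 \le h_\theta(X')-h_\theta(X'\cap X'')
 \le h_{\theta'}(X')-h_{\theta'}(X'\cap X'')\le0.
\]
Thus $X'+X''$ minimizes $h_\theta$. Both assertions follow.
\end{proof}

Fix an integer $m\ge1$, let $e_1,\dots,e_m$ be the canonical basis of $K^m$,
and write $\Lambda^p=\bigwedge^pK^m$. Let $\partial_i$ denote the
antiderivation of the exterior algebra which sends $e_i$ to $1$ and the other
$e_j$ to $0$. It maps $\Lambda^p$ to $\Lambda^{p-1}$, and we have
\begin{equation}
\label{koszul:eq:anti}
 \partial_i^2=0 \et \partial_i\partial_j=-\partial_j\partial_i.
\end{equation}
For a tuple $\uB=(B_1,\dots,B_m)$ of linear maps from $X$ to $Y$ and for
$p=1,\dots,m$, we form the \emph{Koszul map}
\[
 d_p(\uB)=\sum_{i=1}^m\partial_i\otimes B_i\colon
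 \Lambda^p\otimes X\longrightarrow\Lambda^{p-1}\otimes Y.
\]

\begin{lemma}
\label{koszul:lemma:inv}
Let $\cM$ be a subspace of $\Hom(X,Y)$, let $1\le p\le m$, and let $\cN$ be the
vector space of all maps $d_p(\uB)$ with $\uB\in\cM^m$. For each $\theta>0$,
the minimum of $\dim\cN E-\theta\dim E$ over the subspaces $E$ of
$\Lambda^p\otimes X$ is attained at a subspace of the form
$E=\Lambda^p\otimes X'$. For such a subspace, we have
$\cN E=\Lambda^{p-1}\otimes\cM X'$.
\end{lemma}

\begin{proof}
The space $\cN$ is spanned by the maps $\partial_i\otimes B$ with $B\in\cM$.
This gives the last assertion. It also shows that $\cN$ is normalized by the
invertible diagonal matrices and by the permutation matrices, acting on the
exterior algebra. So these matrices preserve the largest minimizer $E$ given by
Lemma \ref{koszul:lemma:HN}. The diagonal ones act by distinct characters on
the elements $e_I$ of the canonical basis of $\Lambda^p$. Hence
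$E=\bigoplus_Ie_I\otimes X_I$ for some subspaces $X_I$ of $X$. Invariance under
permutations shows that all $X_I$ are equal.
\end{proof}

We normalize ranks by the factor $\binom{m-1}{p-1}$, which is the rank of
$d_p$ for a non-zero tuple of scalars. Dividing the dimensions of $\Lambda^p$
and $\Lambda^{p-1}$ by this factor gives respectively
\[
 a_p=\frac{m}{p} \et b_p=\frac{m}{m-p+1}.
\]

\begin{definition}
\label{koszul:def}
For $\uB\in\Hom(X,Y)^m$ and $p=1,\dots,m$, we set
\[
 \rho_p(\uB)=\binom{m-1}{p-1}^{-1}\rk d_p(\uB),
 \quad
 \mu_p(\uB)=\min_{X'\subseteq X}\big(a_p\codim X'+b_p\dim\uB X'\big).
\]
The \emph{defect} of $\uB$ is
$\delta(\uB)=\sum_{p=1}^m\big(\mu_p(\uB)-\rho_p(\uB)\big)$.
\end{definition}

Since $d_p(\uB)$ maps $\Lambda^p\otimes X'$ into
$\Lambda^{p-1}\otimes\uB X'$, each term of this sum is non-negative. Under
direct sums of tuples, $\rho_p$ is additive and $\mu_p$ is subadditive, so that
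\begin{equation}
\label{koszul:eq:sum}
 \delta(\uB\oplus\uB')\le\delta(\uB)+\delta(\uB').
\end{equation}

%
%

\section{Two key propositions}
\label{sec:two}

The two results below are proved in Section \ref{sec:proofs}. The first
compares the Koszul ranks of commuting operators in different degrees.

\begin{prop}
\label{two:prop:monotone}
Let $\uD=(D_1,\dots,D_m)$ be a tuple of commuting endomorphisms of a vector
space $Z$, with $D_m$ invertible, and let $X$ be a subspace of $Z$. Then the
restriction $\uD|_X\in\Hom(X,Z)^m$ satisfies
\[
 \dim\uD X=\rho_1(\uD|_X)\ge\rho_2(\uD|_X)\ge\cdots\ge\rho_m(\uD|_X)=\dim X.
\]
\end{prop}

For a subspace $\cN$ of $\Hom(X,Y)$, we denote by $\rk\cN$ the largest rank of
its elements, and we set
\[
 \nu(\cN)=\min_{X'\subseteq X}\big(\codim X'+\dim\cN X'\big).
\]
We view $\cN\otimes M_n$ as a space of maps from $X\otimes K^n$ to
$Y\otimes K^n$. The number $\nu(\cN)$ is the non-commutative rank of $\cN$
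\cite{FR2004}, and $\rk(\cN\otimes M_n)=n\nu(\cN)$ when $n$ is large in terms
of the dimensions of $X$ and $Y$ \cite{DM2018,IQS2018}. Its relation with
Koszul flattenings is studied in \cite{DM2018}. We need instead an approximate
statement in which $n$ does not depend on these dimensions.

\begin{prop}
\label{two:prop:blowup}
Let $\ell\ge2$ be an integer and set $n_0(\ell)=\ell^{2^\ell\ell^2}$. For any
subspace $\cN$ of $\Hom(X,Y)$ and any $n\ge n_0(\ell)$, we have
\[
 \rk(\cN\otimes M_n)\ge n\Big(\nu(\cN)-\frac{4}{\ell}\dim Y\Big).
\]
\end{prop}

It implies that generic tuples with matrix coefficients have a small defect.

\begin{cor}
\label{two:cor}
Let $\cM$ be a subspace of $\Hom(X,Y)$, let $\ell\ge2$ and let
$n\ge n_0(\ell)$. Suppose that $\uB$ maximizes each of $\rho_1,\dots,\rho_m$ on
$(\cM\otimes M_n)^m$. Then we have $\delta(\uB)\le(4m^2n/\ell)\dim Y$.
\end{cor}

\begin{proof}
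Fix $p$ and let $\cN$ be as in Lemma \ref{koszul:lemma:inv}. By that lemma with
$\theta=1$, there is a subspace $X'$ of $X$ such that
\[
 \nu(\cN)=\binom{m}{p}\codim X'+\binom{m}{p-1}\dim\cM X'.
\]
The space $\cN\otimes M_n$ consists of the Koszul maps $d_p$ of all tuples in
$(\cM\otimes M_n)^m$, so its rank is that of $d_p(\uB)$. Thus Proposition
\ref{two:prop:blowup} gives
\[
 \rho_p(\uB)\ge n\big(a_p\codim X'+b_p\dim\cM X'\big)-\frac{4nb_p}{\ell}\dim Y.
\]
Since $\uB$ maps $X'\otimes K^n$ into $\cM X'\otimes K^n$, the first term on
the right is at least $\mu_p(\uB)$. We conclude by summing over $p$, using
$b_p\le m$.
\end{proof}

%
%

\section{Proofs of the two propositions}
\label{sec:proofs}

For the first proposition, we eliminate the variable $e_m$ and then apply a
linear form of the local LYM inequality on shadows of set systems.

\begin{proof}[Proof of Proposition \ref{two:prop:monotone}]
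Write $d=\sum_i\partial_i\otimes D_i$ and let
\[
 I_p=d(\Lambda^p\otimes X)\subseteq\Lambda^{p-1}\otimes Z
 \quad(1\le p\le m).
\]
We have $I_1=\uD X$, and $d$ is injective on $\Lambda^m\otimes X$ because $D_m$
is invertible. This proves the two equalities.

Since the $D_i$ commute, \eqref{koszul:eq:anti} gives $d^2=0$ and
$\partial_id=-d\partial_i$. Let $\Lambda_*^p$ denote the $p$-th exterior power
of the span of $e_1,\dots,e_{m-1}$, and let $\tau$ be the projection from
$\Lambda^p\otimes Z$ onto $\Lambda_*^p\otimes Z$ which removes the terms
containing $e_m$. A homogeneous element of its kernel has the form
$e_m\wedge z$ with $z$ free of $e_m$, and
\[
 \tau d(e_m\wedge z)=(1\otimes D_m)z.
\]
So, if this element lies in the kernel of $d$, it is zero. Since $dI_p=0$, we
deduce that $\dim\tau I_p=\dim I_p$ for each $p$.

Now let $1\le p<m$. For $i<m$, the operator $\partial_i$ commutes with $\tau$
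and maps $I_{p+1}$ into $I_p$. Thus $\partial_i(\tau I_{p+1})\subseteq\tau I_p$.
We apply Lemma \ref{koszul:lemma:inv} with $m-1$ in place of $m$, with $\cM$
spanned by the identity of $Z$, and with
$\theta=\binom{m-1}{p-1}/\binom{m-1}{p}$. The function to be minimized vanishes
on each subspace $\Lambda_*^p\otimes Z'$, so it is everywhere non-negative.
Evaluating it at $\tau I_{p+1}$ gives $\dim I_p\ge\theta\dim I_{p+1}$, which is
the required inequality.
\end{proof}

The second proposition is proved by the method of Wong sequences
\cite{FR2004,IQS2018}, stopped after a bounded number of steps as in the work
of Bl\"aser, Jindal and Pandey \cite{BJP2018}. We also use the following
observation of Flanders \cite{Fl1962}. If $N_0$ has maximal rank $r$ in a
vector space of linear maps, then each element $N$ of that space sends the
kernel of $N_0$ into the image of $N_0$. This is seen from the coefficient of
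$t$ in the minors of order $r+1$ of $N_0+tN$.

\begin{lemma}
\label{proofs:lemma}
Let $\cP$ be a subspace of $\Hom(X,Y)$ and let $\ell\ge2$. Then
\[
 \nu(\cP)\le\rk\cP+\frac{2}{\ell}\dim Y
   +2^\ell\big(\rk(\cP\otimes M_\ell)-\ell\rk\cP\big).
\]
\end{lemma}

\begin{proof}
Choose $B\in\cP$ of maximal rank, let $X_0$ be its kernel, and write
$X=X_0\oplus R$ and $Y=B(R)\oplus Q$. Let $G\colon Y\to R$ be the linear map
which is inverse to $B$ on $B(R)$ and zero on $Q$, and let $\pi$ be the
projection of $Y$ onto $Q$ with kernel $B(R)$.

Starting from $Y_0=0$, we construct subspaces $Y_j$ of $Y$ and set
$X_j=X_0\oplus G(Y_j)$. If some $N\in\cP$ induces a map $X_j\to Y/Y_j$ of rank
greater than $\dim(Y)/\ell$, we set $N_{j+1}=N$ and $Y_{j+1}=Y_j+N(X_j)$.
Otherwise we stop. The process ends at an index $h\le\ell-1$.

Among the maps $X_h\to Y/Y_h$ induced by $\cP$, choose one of maximal rank and
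let $X'$ be its kernel. By the observation of Flanders, we have
\[
 \dim X'\ge\dim X_h-\frac{\dim Y}{\ell}
 \et
 \dim\cP X'\le\dim Y_h+\frac{\dim Y}{\ell}.
\]
The kernel of $G$ on $Y_h$ is $Y_h\cap Q\subseteq\pi(Y_h)$. So
$\dim X_h\ge\dim X_0+\dim Y_h-\dim\pi(Y_h)$, and we obtain
\begin{equation}
\label{proofs:eq1}
 \nu(\cP)\le\codim X'+\dim\cP X'
 \le\rk\cP+\frac{2}{\ell}\dim Y+\dim\pi(Y_h).
\end{equation}

By construction, $\pi(Y_h)$ is the sum of the images of the maps
\[
 \pi N_{i_s}GN_{i_{s-1}}G\cdots GN_{i_1}\colon X_0\to Q
 \quad(s\ge1,\ 1\le i_1<\cdots<i_s\le h),
\]
and there are fewer than $2^\ell$ of them. Let $P$ be one of these maps. Since
$s<\ell$, we may form $N=\sum_{j=1}^sN_{i_j}\otimes E_{j+1,j}$ in
$\cP\otimes M_\ell$, where the $E_{i,j}$ are the matrix units. We extend $B$,
$G$ and $\pi$ by tensoring with the identity of $K^\ell$. As $GN$ is nilpotent,
the block of $B-N$ from $R\otimes K^\ell$ to $B(R)\otimes K^\ell$ is
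invertible. Its Schur complement is the restriction to $X_0\otimes K^\ell$ of
\[
 -\pi N(1-GN)^{-1}=-\sum_{j\ge0}\pi N(GN)^j,
\]
and the block of the latter in position $(s+1,1)$ is $-P$. Therefore
\[
 \rk(\cP\otimes M_\ell)\ge\rk(B-N)\ge\ell\rk\cP+\rk P.
\]
Together with \eqref{proofs:eq1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two:prop:blowup}]
Put $y=\dim Y$ and $r(b)=\rk(\cN\otimes M_b)/b$ for each $b\ge1$. Since
$0\le r(b)\le y$, there is an integer $j$ with $0\le j<2^\ell\ell^2$ such that
$b=\ell^j$ satisfies
\[
 r(b\ell)-r(b)\le\frac{y}{2^\ell\ell^2}.
\]
Let $\cP=\cN\otimes M_b$. If $E$ is a subspace of $X\otimes K^b$ and $X'$ is
the smallest subspace of $X$ with $E\subseteq X'\otimes K^b$, then
$\cP E=\cN X'\otimes K^b$. Hence $\nu(\cP)\ge b\nu(\cN)$, and Lemma
\ref{proofs:lemma} yields
\[
 \nu(\cN)\le r(b)+\frac{2y}{\ell}+2^\ell\ell\big(r(b\ell)-r(b)\big)
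 \le r(b)+\frac{3y}{\ell}.
\]
For $n\ge n_0(\ell)$, we have $b\le n/\ell$. Using block diagonal elements, we
conclude that
\[
 \rk(\cN\otimes M_n)\ge\lfloor n/b\rfloor\,b\,r(b)\ge nr(b)-by
 \ge n\Big(\nu(\cN)-\frac{4y}{\ell}\Big).
 \qedhere
\]
\end{proof}

%
%

\section{Main proposition}
\label{sec:main}

We now show that a tuple of small defect cannot be obtained from commuting
operators on a space much smaller than the direct sum of its source and its
target.

\begin{prop}
\label{main:prop}
Suppose that $m=k^2$ for an integer $k\ge2$. Let $D_1,\dots,D_m$ be commuting
endomorphisms of a vector space $Z$ with $D_m$ invertible, let
$\iota\colon X\to Z$ be an injective linear map, and let $\pi\colon Z\to Y$ be
a surjective linear map. Then the tuple
$\uB=(\pi D_1\iota,\dots,\pi D_m\iota)$ satisfies
\[
 \dim Z\ge\Big(1-\frac1k\Big)(\dim X+\dim Y)-\delta(\uB).
\]
\end{prop}

\begin{proof}
We identify $X$ with its image in $Z$ and write $\mu_p$, $\rho_p$ for
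$\mu_p(\uB)$, $\rho_p(\uB)$. For $p=1,\dots,m$, let $X_p=X(a_p/b_p)$ be the
subspace attached to the family $\uB$ by Lemma \ref{koszul:lemma:HN}, and let
$Y_p=\uB X_p$. Then $X_p$ realizes the minimum which defines $\mu_p$. Since
$a_p/b_p$ decreases with $p$, we have
\[
 X_m\subseteq\cdots\subseteq X_1\subseteq X_0:=X
 \et
 Y_m\subseteq\cdots\subseteq Y_1\subseteq Y_0:=Y.
\]
Set $q=m-k+1$. We define $x_q=\dim X_q$, $y_q=\dim Y_q$ and
\[
 x_p=\dim(X_p/X_{p+1}),\quad y_p=\dim(Y_p/Y_{p+1})\quad(0\le p<q),
\]
so that $\sum_{p=0}^q(x_p+y_p)=\dim X+\dim Y$. We first claim that
\begin{equation}
\label{main:eq1}
 \dim Z\ge x_q+\sum_{p=1}^{q-1}b_py_p+y_0-\delta(\uB).
\end{equation}

Let $1\le p<q$, and consider the map from $\Lambda^{p-1}\otimes Z$ to
$\Lambda^{p-1}\otimes(Y/Y_{p+1})$ induced by $\pi$. It vanishes on the subspace
$d_p(\uD)(\Lambda^p\otimes X_{p+1})$ of $d_p(\uD)(\Lambda^p\otimes X_p)$. It
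sends the latter space onto the reduction of $d_p(\uB)(\Lambda^p\otimes X_p)$
modulo $\Lambda^{p-1}\otimes Y_{p+1}$. The dimension of this reduction, divided
by $\binom{m-1}{p-1}$, is at least
\[
 \rho_p-a_p\codim X_p-b_p\dim Y_{p+1}=b_py_p-(\mu_p-\rho_p).
\]
Using Proposition \ref{two:prop:monotone}, we deduce that
\begin{align*}
 \rho_p(\uD|_{X_p})
 &\ge\rho_p(\uD|_{X_{p+1}})+b_py_p-(\mu_p-\rho_p)\\
 &\ge\rho_{p+1}(\uD|_{X_{p+1}})+b_py_p-(\mu_p-\rho_p).
\end{align*}
The same proposition gives $\rho_q(\uD|_{X_q})\ge x_q$ and
$\rho_1(\uD|_{X_1})=\dim\uD X_1$. Finally, $\pi$ is surjective and maps
$\uD X_1$ into $Y_1$, so that $\dim Z\ge\dim\uD X_1+y_0$. Adding these
inequalities proves \eqref{main:eq1}.

It remains to compare each term of \eqref{main:eq1} with $x_p+y_p$. Since $X_q$
is at least as good as the zero subspace in the definition of $\mu_q$, we have
$b_qy_q\le a_qx_q$, that is $qy_q\le kx_q$. Thus
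\[
 x_q\ge\frac{q}{m+1}(x_q+y_q)\ge\Big(1-\frac1k\Big)(x_q+y_q).
\]
For $0\le p<q$, comparing $X_{p+1}$ with $X_p$ in the definition of $\mu_{p+1}$
gives $a_{p+1}x_p\le b_{p+1}y_p$, and so
\[
 y_p\ge\frac{m-p}{m+1}(x_p+y_p).
\]
For $p=0$, the factor on the right is at least $1-1/k$. For $1\le p<q$, we have
$m-p\ge k$, hence
\[
 b_p\,\frac{m-p}{m+1}=\frac{m}{m+1}\cdot\frac{m-p}{m-p+1}
 \ge\frac{k^2}{k^2+1}\cdot\frac{k}{k+1}\ge1-\frac1k.
\]
Substituting these estimates into \eqref{main:eq1} completes the proof.
\end{proof}

The usual flattening argument only gives $\dim Z\ge\rho_p(\uB)$ for each $p$.
To see the difference, let $\uB$ consist of the polar forms of quadratic forms
$(P,Q)\mapsto\lambda(PQ)$ on $X=T_n\oplus T_n$, with $\lambda\in T_n^*$ and
$Y=X^*$. The $j$-th column of $P$ meets only the $j$-th row of $Q$. So $\uB$ is
a direct sum of blocks from $K^j$ to $K^{n+1-j}$, two for each $j$, and
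\[
 \rho_p(\uB)\le2\sum_{j=1}^n\min\{a_pj,\ b_p(n+1-j)\}\le(n+1)^2.
\]
This is about half of $\dim X+\dim Y=2n(n+1)$.

%
%

\section{The lower bounds}
\label{sec:lower}

The passage from a computation to polar forms used below is as in
\cite{Sh2003}. The choice of a sparse generic tuple follows
\cite{Bl1999,Sh2003,La2014}.

\begin{proof}[Proof of Theorem \ref{intro:thm:bilinear}]
Choose an integer $k\ge2$ with $3/k\le\epsilon$, and set
\[
 m=k^2,\quad\ell=2km^2\et n_1=\max\{n_0(\ell),\,k2^m\}.
\]
Let $n\ge n_1$, and write
\[
 s=\dim U+\dim V,\quad N=n^2\dim W,\quad
 X=(U\otimes M_n)\oplus(V\otimes M_n).
\]
Suppose that $\beta_n=\sum_{j=1}^rf_jg_jw_j$ with $f_j,g_j\in X^*$ and
$w_j\in W\otimes M_n$. For each $\lambda$ in the dual space $L$ of
$W\otimes M_n$, let $S(\lambda)\colon X\to X^*$ be the map given by the polar
form of the quadratic form $\lambda\circ\beta_n$. In any characteristic, it
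satisfies
\begin{equation}
\label{lower:eq:polar}
 S(\lambda)x=\sum_{j=1}^r\lambda(w_j)\big(f_j(x)g_j+g_j(x)f_j\big)
 \quad(x\in X).
\end{equation}

We first describe $S(\lambda)$ in terms of $\beta$. For $\omega\in W^*$, let
$\varphi(\omega)\colon U\to V^*$ be the map given by the bilinear form
$\omega\circ\beta$, and let $\cM=\varphi(W^*)$. We identify $L$ with
$W^*\otimes M_n$ by means of the trace, and define a surjective linear map
$F\colon L\to\cM\otimes M_n$ by $F(\omega\otimes H)=\varphi(\omega)\otimes H$.
The trace of $HPQ$ is $\sum_{i=1}^nQ_iHP_i$, where $Q_i$ is the $i$-th row of
$Q$ and $P_i$ is the $i$-th column of $P$. So the bilinear form
$\lambda\circ\beta_n$ is a direct sum of $n$ copies of the form given by
$F(\lambda)$. Thus, with identifications that do not depend on $\lambda$, we
have
\begin{equation}
\label{lower:eq:copies}
 S(\lambda)=\big(F(\lambda)\oplus F(\lambda)^T\big)^{\oplus n}.
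\end{equation}
As $\lambda$ runs through $L$, the transpose $F(\lambda)^T$ runs through
$\cM^T\otimes M_n$.

Since $\beta$ is concise, the vectors $w_j$ span $W\otimes M_n$. We may assume
that $w_1,\dots,w_N$ form a basis. Let $\lambda_1,\dots,\lambda_N$ be the dual
basis of $L$. For $J\subseteq\{1,\dots,N\}$, let $L_J$ denote the span of the
$\lambda_j$ with $j\in J$. We claim that there is a set $J$ with
$|J|\le2^mns$ such that
\begin{itemize}
\item[(i)] the maps $S(\lambda)$ with $\lambda\in L_J$ have no common non-zero
kernel vector;
\item[(ii)] for $p=1,\dots,m$, the maximal values on $L^m$ of $\rho_p\circ F$
and of $\rho_p\circ F^T$ are attained on $L_J^m$.
\end{itemize}
Both conditions persist when $J$ is enlarged. By conciseness, the maps
$F(\lambda_j)\oplus F(\lambda_j)^T$ with $1\le j\le N$ have no common non-zero
kernel vector. As their source has dimension $ns$, the same holds for at most
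$ns$ of them. This gives (i), by \eqref{lower:eq:copies}. For (ii), choose a
minor of $d_p\circ F$ of the largest order which does not vanish identically on
$L^m$. It is a polynomial of degree at most $\binom{m}{p}n\dim U$ in the
coordinates of the $m$ arguments. Any one of its monomials involves at most
that many indices $j$, and the minor remains non-zero on $L_J^m$ when $J$
contains them. The same applies to $F^T$ with $V$ in place of $U$. Altogether
we need at most $ns+(2^m-1)ns$ indices, as claimed.

Let $\Sigma$ be the set of all $j\in\{1,\dots,r\}$ such that
$\lambda(w_j)\neq0$ for some $\lambda\in L_J$. It contains no element of
$\{1,\dots,N\}\setminus J$, thus
\begin{equation}
\label{lower:eq:count}
 r\ge N-|J|+|\Sigma|\ge N-\frac{n^2s}{k}+|\Sigma|.
\end{equation}
A general tuple $(\eta_1,\dots,\eta_m)\in L_J^m$ attains all the maxima in (ii)
and has $\eta_m(w_j)\neq0$ for each $j\in\Sigma$, since these are finitely many
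non-empty open conditions. For such a tuple, put
$\uB=(S(\eta_1),\dots,S(\eta_m))$. By Corollary \ref{two:cor} applied to $\cM$
and to $\cM^T$, together with \eqref{koszul:eq:sum} and
\eqref{lower:eq:copies}, we have
\[
 \delta(\uB)\le\frac{4m^2n^2s}{\ell}=\frac{2n^2s}{k}.
\]

Now let $Z=(K^2)^\Sigma$, and let $D_i$ act on the factor of index $j$ as the
scalar $\eta_i(w_j)$. These operators commute and $D_m$ is invertible. Define
$\iota\colon X\to Z$ and $\pi\colon Z\to X^*$ by
\[
 \iota(x)=\big(f_j(x),g_j(x)\big)_{j\in\Sigma}
 \et
 \pi\big((z_j,z'_j)_{j\in\Sigma}\big)=\sum_{j\in\Sigma}(z_jg_j+z'_jf_j).
\]
By \eqref{lower:eq:polar}, we have $S(\eta_i)=\pi D_i\iota$, and each
$S(\lambda)$ with $\lambda\in L_J$ vanishes on the kernel of $\iota$. So
$\iota$ is injective by (i). This means that the forms $f_j,g_j$ with
$j\in\Sigma$ span $X^*$, and so $\pi$ is surjective. As $\dim X=n^2s$,
Proposition \ref{main:prop} gives
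\[
 2|\Sigma|\ge2\Big(1-\frac1k\Big)n^2s-\frac{2n^2s}{k}.
\]
With \eqref{lower:eq:count}, this yields $r\ge N+(1-3/k)n^2s$, as required.
\end{proof}

The multiplication of an algebra $B$ is concise because $B$ has a unit.
Applying the theorem with $\epsilon/2$ in place of $\epsilon$, we obtain the
following.

\begin{cor}
\label{lower:cor}
For each $\epsilon>0$, there is an integer $b\ge1$ such that
$C(M_b(B))\ge(3-\epsilon)b^2\dim B$ for any algebra $B$ over any field.
\end{cor}

\begin{proof}[Proof of the lower bound in Theorem \ref{intro:thm:main}]
Let $0<\epsilon<1$ and let $b$ be as in the corollary. Let $A$ be an algebra
whose simple right modules have dimensions $d_1,\dots,d_t\ge d\ge b$, and let
$P_1,\dots,P_t$ be their projective covers. Since $K$ is algebraically closed,
the right module $A$ is isomorphic to $\bigoplus_iP_i^{d_i}$. As $A$ is the
endomorphism algebra of this module, we have
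\[
 \dim A=\sum_{i,j}d_id_j\dim\Hom_A(P_i,P_j).
\]
Put $Q=\bigoplus_iP_i^{\lfloor d_i/b\rfloor}$ and $B=\End_A(Q)$. Then $Q^b$ is
a direct summand of $A$. So there is an idempotent $e\in A$ with
$eAe\cong\End_A(Q^b)=M_b(B)$. Since $b\lfloor d_i/b\rfloor\ge(1-b/d)d_i$, this
algebra has dimension at least $(1-b/d)^2\dim A$. A computation for $A$ gives
one for $eAe$ upon restricting the inputs and projecting the outputs. Therefore
\[
 C(A)\ge(3-\epsilon)(1-b/d)^2\dim A.
\]
As $b$ depends only on $\epsilon$, the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm:triang}]
Let $\epsilon$ and $b$ be as above, let $n\ge3b$, and set
$h=\lfloor n/b\rfloor-2$. The algebra $M_b(T_h)$ is isomorphic to the algebra
of block upper triangular matrices $(P_{i,j})_{1\le i\le j\le h}$ with blocks
in $M_b$. Given two such matrices $P$ and $Q$, we form two $n\times n$ matrices
by placing $P_{i,j}$ in block position $(i,j+1)$ of the first and $Q_{i,j}$ in
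block position $(i+1,j+2)$ of the second, with zeros elsewhere. Both belong to
$T_n$, and their product has $(PQ)_{i,j}$ in block position $(i,j+2)$. So
Corollary \ref{lower:cor} gives
\[
 C(T_n)\ge C(M_b(T_h))\ge(3-\epsilon)\,b^2\,\frac{h(h+1)}{2}
 \ge(3-\epsilon)\frac{(n-3b)^2}{2}.
 \qedhere
\]
\end{proof}

%
%

\section{Optimality}
\label{sec:opt}

In this last section, $K$ is any infinite field. The algorithms combine
evaluation and interpolation with the Leibniz rule.

\begin{lemma}
\label{opt:lemma}
Let $\gamma\colon K^e\times X\to Y$ be a bilinear map with $e\ge1$, let
$D\ge0$, and set $L=\binom{D+e}{e}$. Then the map
\[
 (a,x_1,\dots,x_L)\longmapsto\big(\gamma(a,x_1),\dots,\gamma(a,x_L)\big)
\]
can be computed with at most
\[
 \Big(1+\frac{e}{D+1}\Big)(\dim X+\dim Y)L
\]
products, each of a linear form in $a$ by a linear form in $(x_1,\dots,x_L)$.
\end{lemma}

\begin{proof}
Write $\gamma(a,x)=\sum_{i=1}^ea_iB_ix$ with $B_i\in\Hom(X,Y)$. Let $f$ be the
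polynomial of degree at most $D$ in $t_1,\dots,t_e$ whose $L$ coefficients are
$x_1,\dots,x_L$. Set
\[
 g=\sum_{i=1}^ea_it_i
 \et
 \Delta=\sum_{i=1}^eB_i\frac{\partial}{\partial t_i}.
\]
The required vectors are the coefficients of the polynomial
\[
 \sum_{i=1}^ea_iB_if=\Delta(gf)-g\,\Delta f.
\]
So it suffices to compute the $\dim X$ coordinates of $gf$ and the $\dim Y$
coordinates of $g\,\Delta f$. Each of them is a scalar polynomial of degree at
most $D+1$. As $K$ is infinite, its coefficients are linear combinations of its
values at $\binom{D+1+e}{e}=(1+e/(D+1))L$ fixed points of $K^e$, and each value
is one product of the stated form.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{intro:thm:main}]
Fix $d\ge1$ and let $A_L=M_d(B_L)$, where $B_L$ is the quotient of
$K[z_1,\dots,z_L]$ by the square of the ideal $(z_1,\dots,z_L)$. This algebra
has dimension $d^2(L+1)$, and the only simple module of $A_L\otimes\Kbar$ has
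dimension $d$. Its multiplication is given by
\[
 \Big(P+\sum_{j=1}^LP_jz_j\Big)\Big(Q+\sum_{j=1}^LQ_jz_j\Big)
 =PQ+\sum_{j=1}^L(PQ_j+P_jQ)z_j.
\]
The coefficient of $z_j$ is a fixed bilinear function of the pairs $(P,Q)$ and
$(P_j,Q_j)$. So Lemma \ref{opt:lemma} applies with $e=\dim X=2d^2$ and
$\dim Y=d^2$. The products that it provides are allowed in
\eqref{intro:eq:comp}, where each linear form may involve both arguments. For
$L=\binom{D+e}{e}$, we obtain
\[
 C(A_L)\le d^3+3\Big(1+\frac{2d^2}{D+1}\Big)d^2L.
\]
Letting $D$ tend to infinity gives $c_K(d)\le3$.
\end{proof}

The same construction shows that none of the three terms of Theorem
\ref{intro:thm:bilinear} can be given a coefficient greater than $1$.

\begin{prop}
\label{opt:prop}
Let $n,u,v,w$ be positive integers. For arbitrarily large $L$, there is a
concise bilinear map $\beta\colon U\times V\to W$ with
\[
 \dim U=uL+vw,\quad\dim V=vL+uw,\quad\dim W=wL,
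\]
such that $C(\beta_n)\le(1+o(1))n^2(u+v+w)L$ as $L\to\infty$.
\end{prop}

\begin{proof}
Take $U=\Hom(K^v,K^w)\oplus(K^u)^L$, $V=\Hom(K^u,K^w)\oplus(K^v)^L$ and
$W=(K^w)^L$, and define
\[
 \beta\big((P,x_1,\dots,x_L),(Q,y_1,\dots,y_L)\big)=(Py_j+Qx_j)_{1\le j\le L}.
\]
This map is concise. After tensoring with $M_n$, its $j$-th component is a
fixed bilinear function of $(P,Q)$ and $(x_j,y_j)$. The second pair then lies
in a space of dimension $n^2(u+v)$, and the value lies in a space of dimension
$n^2w$. The estimate follows from Lemma \ref{opt:lemma} as $D$ tends to
infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1981}
A.~Alder and V.~Strassen,
On the algorithmic complexity of associative algebras,
\emph{Theoret.\ Comput.\ Sci.} \textbf{15} (1981), 201--211.

\bibitem{Bl1999}
M.~Bl\"aser,
A $\frac52n^2$-lower bound for the rank of $n\times n$-matrix multiplication
over arbitrary fields,
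in: \emph{40th Annual Symposium on Foundations of Computer Science}, IEEE,
1999, 45--50.

\bibitem{Bl2005}
M.~Bl\"aser,
Beyond the Alder--Strassen bound,
\emph{Theoret.\ Comput.\ Sci.} \textbf{331} (2005), 3--21.

\bibitem{BJP2018}
M.~Bl\"aser, G.~Jindal and A.~Pandey,
A deterministic PTAS for the commutative rank of matrix spaces,
\emph{Theory Comput.} \textbf{14} (2018), paper no.~3.

\bibitem{BCS1997}
P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi,
\emph{Algebraic complexity theory},
Grundlehren Math.\ Wiss., vol.~315, Springer, 1997.

\bibitem{DM2018}
H.~Derksen and V.~Makam,
On non-commutative rank and tensor rank,
\emph{Linear Multilinear Algebra} \textbf{66} (2018), 1069--1084.

\bibitem{Fl1962}
H.~Flanders,
On spaces of linear transformations with bounded rank,
\emph{J.\ London Math.\ Soc.} \textbf{37} (1962), 10--16.

\bibitem{FR2004}
M.~Fortin and C.~Reutenauer,
Commutative/noncommutative rank of linear matrices and subspaces of matrices of
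low rank,
\emph{S\'em.\ Lothar.\ Combin.} \textbf{52} (2004), article B52f.

\bibitem{IQS2018}
G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam,
Constructive non-commutative rank computation is in deterministic polynomial
time,
\emph{Comput.\ Complexity} \textbf{27} (2018), 561--593.

\bibitem{La2014}
J.~M.~Landsberg,
New lower bounds for the rank of matrix multiplication,
\emph{SIAM J.\ Comput.} \textbf{43} (2014), 144--149.

\bibitem{LO2015}
J.~M.~Landsberg and G.~Ottaviani,
New lower bounds for the border rank of matrix multiplication,
\emph{Theory Comput.} \textbf{11} (2015), 285--298.

\bibitem{Sh2003}
A.~Shpilka,
Lower bounds for matrix product,
\emph{SIAM J.\ Comput.} \textbf{32} (2003), 1185--1200.

\bibitem{St1973}
V.~Strassen,
Vermeidung von Divisionen,
\emph{J.\ Reine Angew.\ Math.} \textbf{264} (1973), 184--202.

\end{thebibliography}

\end{document}
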